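\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,thmtools,thm-restate,enumerate}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\Init}{\texttt{Initialize}}
\newcommand{\Sparse}{\texttt{SparseCycles}}
\newcommand{\Classes}{\texttt{ClassesOrCycles}}
\newcommand{\Centers}{\texttt{CentersOrCycles}}
\newcommand{\Search}{\texttt{Search}}
\newcommand{\Threshold}{\texttt{Threshold}}

\title{All-nodes shortest cycles in weighted undirected graphs:\\
from quadratic to linear stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G=(V,E,\ell)$ be an undirected graph with $n$ vertices, $m$ edges and positive real edge lengths. The \emph{all-nodes shortest cycles} problem asks, for every vertex, for the length of a shortest cycle through it. We give a deterministic algorithm that, for every integer $k\ge 1$, approximates all these lengths within a factor of $15k$ in $\Ot(m+n^{1+2/k})$ time. It does the same for the shortest cycle through every edge. The trade-off of Dalirrooyfard, Jin, Vassilevska Williams and Wein~\cite{DJVW22} with this running time has a factor of $k^2$, has an additive error, and is for unweighted graphs. Up to the constant in the approximation factor, the new trade-off matches the one known for the girth~\cite{KRSVZ23,KRV26}, where only one cycle has to be approximated.
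\end{abstract}

\tableofcontents

\section{Introduction}

The girth of a graph describes its shortest cycle and says little about the rest of the graph. The \emph{all-nodes shortest cycles} problem (ANSC) asks for the local version of this parameter: for every vertex $v$, the length $\SC(v)$ of a shortest simple cycle through $v$. The corresponding quantity $\SC(e)$ for an edge measures the detour needed when $e$ fails, and it is the benchmark for the cycle covers of Parter and Yogev~\cite{PY19}. As $\SC(v)=\min_{e\ni v}\SC(e)$, an algorithm for all edges is also an algorithm for all nodes.

One shortest paths computation per vertex solves ANSC exactly in $\Ot(mn)$ time.\footnote{$\Ot(\cdot)$ hides factors polynomial in $\log(m+n)$ and in the parameter $k$. We may assume $k=O(\log n)$, since $n^{2/k}$ is a constant at that point.} See \cite{Yus11,AR18} for more on exact algorithms and their complexity. None of these algorithms runs in close to linear time.

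Dalirrooyfard, Jin, Vassilevska Williams and Wein~\cite{DJVW22} initiated the study of approximation algorithms for ANSC. For undirected graphs they gave a $(k+\varepsilon)$-approximation in $\Ot(mn^{1/k})$ time, which is superlinear in $m$ at every density. They also gave a trade-off whose running time, $\Ot(m+n^{1+2/k})$, is near-linear as soon as the graph is mildly dense. That algorithm is for unweighted graphs. Its approximation factor is $k^2$, and it has an additive error exponential in $k$. Chechik, Hoch and Lifshitz~\cite{CHL25} later gave further algorithms and reductions. In weighted graphs, one gets a factor of $O(k^2)$ in $\Ot(m+n^{1+2/k})$ time by running the first algorithm on a fault-tolerant spanner. The factor is quadratic because the stretch of the spanner multiplies the stretch of the algorithm. We know of no published algorithm with this running time and a factor of $o(k^2)$.

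For the girth there is no such loss. Kadria, Roditty, Sidford, Vassilevska Williams and Zwick~\cite{KRSVZ23} approximate the girth of a weighted graph within a factor of $4k/3$ in $\Ot(m+n^{1+1/k})$ time. Kadria, Roditty and Vassilevska Williams~\cite{KRV26} extended this to a factor of $2k/3$ in $\Ot(m+n^{1+2/k})$ time for every $k\ge2$ (see also \cite{Kad26,Yab26}). This leaves the following question.
\begin{center}
\emph{Can the shortest cycles through all vertices be approximated\\
within a factor of $O(k)$ in $\Ot(m+n^{1+2/k})$ time?}
\end{center}
We show that they can.

\begin{restatable}[All-nodes and all-edges shortest cycles]{theorem}{mainthm}\label{thm:main}
Let $G=(V,E,\ell)$ be an undirected graph with $\ell:E\to(0,\infty)$, and let $k\ge1$ be an integer. There is a deterministic $\Ot(m+n^{1+2/k})$-time algorithm that computes, for every vertex and every edge $x$, an estimate $\hat c(x)$ with $\SC(x)\le \hat c(x)\le 15k\cdot \SC(x)$.
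\end{restatable}

Thus an $\alpha$-approximation takes $\Ot(m+n^{1+O(1/\alpha)})$ time rather than $\Ot(m+n^{1+O(1/\sqrt{\alpha})})$ time. For graphs with $m\ge n^{1+\varepsilon}$, the factor attainable in $\Ot(m)$ time drops from $O(1/\varepsilon^2)$ to $O(1/\varepsilon)$. There is no additive error. The running time does not depend on the range of the lengths, provided that arithmetic operations and comparisons take constant time.

The smallest estimate approximates the girth, so a factor of $o(k)$ in Theorem~\ref{thm:main} would also improve the girth algorithms above. We have not optimized the constant $15$, and for small $k$ the quadratic bounds remain better.

Our approach is related to the cluster-or-cycle idea of Kadria et al.~\cite{KRSVZ23}. A search in a Thorup--Zwick cluster~\cite{TZ05} never has to pay for more edges than vertices, because the first surplus edge closes a short cycle. An edge that is too long for the search is tested separately against the pivots of its endpoints. For the girth one may stop at the first cycle. For ANSC one may not, since that cycle can miss the vertex of interest. We therefore mark the cycles closed by \emph{all} surplus edges, and show that little is left. Near a set of $N$ centers, after marking cycles that visit at most $2h$ of their trees, the unmarked edges fall into $O(N^{1+1/h})$ classes. Edges of one class lie on the same cycles, so each class needs only one query (Section~\ref{sec:classes}).

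We use this fact twice. First, a cycle that suffers stretch about $s$ in a Baswana--Sen spanner~\cite{BS07} is close to one of $n^{1-s/k}$ centers. Such cycles therefore give rise to few queries, so few that we can afford an $O(k/s)$-approximation on a graph whose vertices are the endpoints of the queries. The two stretch factors still multiply, but their product is $O(k)$.

Second, we have to build that small graph. We do so by searching from the endpoints of the queries, which is cheap except where these endpoints are crowded (Section~\ref{sec:centers}). Crowded endpoints are close to a small set of centers, and forming classes around these centers halves the number of queries. In a Thorup--Zwick hierarchy the distance to the centers grows in every round. Here it does not, because the representative of an edge lies on the very same cycle.

The other ingredients are the derandomization tools of Roditty, Thorup and Zwick~\cite{RTZ05}, the unweighted spanner of Halperin and Zwick~\cite{HZ96}, and Mehlhorn's graph of adjacent Voronoi regions~\cite{Meh88}.

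\section{Preliminaries}

\subsection{Basic concepts}

Since we construct auxiliary graphs, we allow graphs to be disconnected and to have parallel edges. There are no loops unless we say so. Cycles are simple, and two parallel edges form a cycle. Paths, cycles and subgraphs are treated as sets of edges. We write $\SC_G(e)$ for the length of a shortest cycle of $G$ that contains $e$, or $\infty$ if there is none. We write $\delta_G(\cdot,\cdot)$ for the distance between vertices or sets of vertices. In $\delta_G(C,A)$, the cycle $C$ stands for its vertex set. Subscripts are omitted when the graph is clear.

If a closed walk of length $L$ traverses $e$ exactly once, then $\SC(e)\le L$, since the rest of the walk contains a path between the endpoints of $e$. A symmetric difference of cycles contains an even number of edges from every cut.

A \emph{shortest paths forest} of a set $A\subseteq V$ has one tree rooted at each vertex of $A$. It contains every vertex $v$ with $\delta(v,A)<\infty$, and the path from $v$ to its root has length $\delta(v,A)$. One run of Dijkstra's algorithm computes it. Given $r$ paths of a forest by their endpoints, we can mark their union in $O(n+r)$ time: add $1$ at both endpoints of each path and $-2$ at their lowest common ancestor~\cite{HT84}, and mark the edges whose subtrees have a positive sum.

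For an edge $e=(u,v)$ of $G$ and a set $A\subseteq V$, let
\[
\tau_G(e,A)\;=\;\delta_G(u,A)+\ell(e)+\delta_G(v,A).
\]
The next observation takes the place of the ball lemma of~\cite{KRSVZ23}.

\begin{lemma}\label{lem:walk}
If an edge $e$ and a vertex $z$ lie on a closed walk of length $L$ in $G$, then $\tau_G(e,A)\le 2\delta_G(z,A)+L$.
\end{lemma}
\begin{proof}
The closed walk consists of a walk from $z$ to one endpoint of $e$, the edge $e$, and a walk from the other endpoint to $z$. Apply the triangle inequality to each endpoint.
\end{proof}

\subsection{Three known tools}

The first tool is the greedy algorithm for hitting sets.

\begin{lemma}\label{lem:hit}
Given at most $n$ subsets of a set $U$, each of size $\Lambda$, a set of at most $|U|(1+\ln n)/\Lambda$ elements of $U$ that meets all of them can be found deterministically in time near-linear in the input size.
\end{lemma}

\begin{lemma}[\cite{RTZ05}]\label{lem:nearest}
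Given $U\subseteq V$ and an integer $\Lambda\ge1$, one can deterministically compute for every vertex the $\Lambda$ vertices of $U$ nearest to it (all the reachable ones, if there are fewer), with their distances, in $\Ot(\Lambda(m+n))$ total time.
\end{lemma}

\begin{lemma}[\cite{HZ96}]\label{lem:hz}
Let $K$ be an unweighted graph, possibly with loops, with $N$ vertices and $M$ edges, and let $h\ge1$ be an integer. In $O(N+hM)$ time one can find a set $S$ of at most $N^{1+1/h}$ edges and, for every edge $f\notin S$, a simple path in $S$ with at most $2h-1$ edges between the endpoints of $f$. (The path is empty if $f$ is a loop.)
\end{lemma}
\begin{proof}
We recall the construction because we need the paths. Let $B_j$ be the ball of radius $j$ around any vertex of the remaining graph, and take the least $j\ge0$ with $|B_{j+1}|\le N^{1/h}|B_j|$. Then $j\le h-1$. Add a BFS tree of $B_{j+1}$ to $S$, delete $B_j$, and repeat. Each deleted edge has a tree path with at most $2j+1$ edges, each deleted vertex pays for at most $N^{1/h}$ tree edges, and only deleted edges are scanned.
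\end{proof}

\subsection{Clusters}

Given a hierarchy $V=A_0\supseteq A_1\supseteq\dots\supseteq A_h=\emptyset$, the \emph{cluster} of $x\in A_i\setminus A_{i+1}$ is
\[
CL(x)=\{v\in V\mid \delta(x,v)<\delta(v,A_{i+1})\}.
\]
Thorup and Zwick~\cite{TZ05} show that $CL(x)$ is spanned by a tree of shortest paths from $x$. Once the distances to $A_{i+1}$ are known, this tree can be built in time near-linear in the number of edges incident on $CL(x)$.

The next lemma is an edge version of the $\Ot(mn^{1/k})$-time trade-off of~\cite{DJVW22}. We will apply it only to small auxiliary graphs.

\begin{lemma}\label{lem:sparse}
There is a deterministic algorithm $\Sparse(G,g,h)$ that returns a set containing every edge with $\SC(e)\le g$, and only edges with $\SC(e)\le hg$. It runs in $\Ot(h(m+n)n^{1/h})$ time.
\end{lemma}
\begin{proof}
We build the hierarchy as in~\cite{RTZ05}. Let $\Lambda'=\lceil 2n^{1/h}(1+\ln n)\rceil$. List the $\Lambda'$ vertices of $A_i$ nearest to each vertex, and let $A_{i+1}\subseteq A_i$ hit all the lists of size $\Lambda'$. Then $|A_{i+1}|\le |A_i|/(2n^{1/h})$, so $A_h=\emptyset$. If $x\in A_i\setminus A_{i+1}$ and $v\in CL(x)$, then $x$ is on the list of $v$. Hence each vertex is in at most $h\Lambda'$ clusters.

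For every $x$, build the tree of $CL(x)$. For every non-tree edge $e$ with both endpoints in $CL(x)$ and $\tau(e,\{x\})\le hg$, mark the cycle that $e$ closes in the tree. Return the marked edges. This takes the stated time, and every marked cycle has length at most $hg$.

Let $C$ be a cycle of length at most $g$. Take the largest $i$ with $\delta(C,A_i)\le ig/2$, so $0\le i\le h-1$, and let $x\in A_i$ be nearest to $C$. Every vertex $v$ of $C$ satisfies $\delta(x,v)\le (i+1)g/2<\delta(v,A_{i+1})$. So $x\notin A_{i+1}$, and $CL(x)$ contains the vertices of $C$. By Lemma~\ref{lem:walk}, every $e\in C$ has $\tau(e,\{x\})\le(i+1)g\le hg$. The cycles closed by the non-tree edges of $C$ are therefore marked. Their symmetric difference is $C$, so all of $C$ is marked.
\end{proof}

\subsection{Initialization}\label{sec:init}

From here to the end of Section~\ref{sec:one} we fix a threshold $g>0$ and a graph $G$ whose edges all have length at most $g$. We set
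\[
\Lambda=\lceil 24\,n^{1/k}(1+\ln n)\rceil .
\]
Procedure $\Init(G,k)$ builds a spanner in the manner of~\cite{BS07,RTZ05}. As in~\cite{KRSVZ23}, a second edge that reaches a vertex from the same tree closes a short cycle. We mark that cycle and continue.

\begin{lemma}\label{lem:init}
In $\Ot(m+n)$ time, $\Init(G,k)$ computes sets $V=A_0\supseteq\dots\supseteq A_k=\emptyset$ with $|A_i|\le n^{1-i/k}$, and edge sets $H$ and $Y_0$ with $|H|=\Ot(n^{1+1/k})$. Every $e\in Y_0$ has $\SC(e)\le 2kg$. Moreover, every edge $f$ has a \emph{level} $a(f)\in\{0,\dots,k-1\}$ such that:
\begin{enumerate}[(i)]
\item some endpoint of $f$ is at distance at most $a(f)\,\ell(f)$ from $A_{a(f)}$;
\item the endpoints of $f$ are joined by a path $P_f\subseteq H$ of length at most $(2a(f)+1)\,\ell(f)$, and either $P_f=\{f\}$ or $P_f\subseteq Y_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $i=0,\dots,k-1$ do the following. Compute a shortest paths forest $F_i$ of $A_i$, and let the \emph{pivot} $p_i(u)$ be the root of $u$. Call an orientation $u\to v$ of an edge $f$ \emph{$i$-close} if $\delta(u,A_i)\le i\,\ell(f)$. For each $v$, scan the $i$-close edges $u\to v$ in non-decreasing order of length. Whenever $p_i(u)$ is not yet on the list of $v$, add it to the list and \emph{keep} the edge. Stop the scan if the list reaches size $\Lambda$. Let $A_{i+1}\subseteq A_i$ hit all the lists of size $\Lambda$.

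Lemma~\ref{lem:hit} gives $|A_{i+1}|\le|A_i|/(24n^{1/k})$. Hence $|A_i|\le n^{1-i/k}$ and $A_k=\emptyset$. Let $H$ consist of the forests and the kept edges, so that $|H|\le kn(\Lambda+1)$. Let $a(f)$ be the largest $i$ for which some orientation of $f$ is $i$-close. Every orientation is $0$-close and none is $k$-close, so $a(f)$ is well defined and (i) holds.

For $f\in H$ let $P_f=\{f\}$. Now let $f\notin H$, let $i=a(f)$, and let $u\to v$ be an $i$-close orientation of $f$. The scan at $v$ reached $f$. Otherwise the list of $v$ would contain a vertex of $A_{i+1}$ contributed by an edge no longer than $f$. This would give $\delta(v,A_{i+1})\le(i+1)\ell(f)$, contradicting the choice of $i$. Since $f$ was not kept, some kept edge $f'$, oriented $u'\to v$, has $p_i(u')=p_i(u)$ and $\ell(f')\le\ell(f)$.

If $p_i(v)=p_i(u)$, let $P_f$ be the path from $u$ to $v$ in $F_i$. Its length is at most $i\,\ell(f)+(i+1)\ell(f)$. Otherwise let $P_f$ be the path from $u$ to $u'$ in $F_i$, followed by $f'$. Its length is at most $i\,\ell(f)+(i+1)\ell(f')$. In both cases $P_f\cup\{f\}$ is a cycle of length at most $(2i+2)\ell(f)\le 2kg$. Let $Y_0$ be the union of these cycles. Each consists of one forest path and at most two more edges, so $Y_0$ is found in $\Ot(m+n)$ time. The lists of each level have total size at most $2m$, so the other steps also take $\Ot(m+n)$ time.
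\end{proof}

\section{Algorithm \texorpdfstring{$\Classes$}{ClassesOrCycles}}\label{sec:classes}

Algorithm $\Classes$ receives a subgraph $G'$ of $G$, a set $Q\subseteq G'$ of \emph{query} edges, a set $A$ of centers, a length $L$ and an integer $h\ge1$. It restricts the graph to the vicinity of $A$. Each query in this vicinity is then either placed on a short cycle or replaced by one of a few representatives.

\begin{lemma}\label{lem:classes}
In $\Ot(hm+n)$ time, $\Classes(G',Q,A,L,h)$ returns a subgraph $G''\subseteq G'$, sets $Y,R\subseteq Q\cap G''$, and a map $\rho:(Q\cap G'')\setminus Y\to R$ such that:
\begin{enumerate}[(i)]
\item $G''$ contains every edge $e\in G'$ with $\tau_{G'}(e,A)\le L$;
\item every $e\in Y$ has $\SC_{G''}(e)\le 2hL$;
\item a cycle of $G''$ contains $e\in(Q\cap G'')\setminus Y$ if and only if it contains $\rho(e)$;
\item $|R|\le 6|A|^{1+1/h}$.
\end{enumerate}
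\end{lemma}

If $A=\emptyset$, all the outputs are empty. Otherwise the algorithm takes three steps.
\begin{enumerate}
\item Compute a shortest paths forest $F$ of $A$ in $G'$. Let $G''$ consist of $F$ and all the edges with $\tau_{G'}(e,A)\le L$.
\item Contract every tree of $F$ in $G''$, and apply Lemma~\ref{lem:hz} to the resulting graph on $A$, ignoring lengths. This gives a set $S\subseteq G''\setminus F$. For each $f\in G''\setminus(F\cup S)$, take $f$ together with its path in $S$, and join consecutive edges by paths of $F$. The result is a cycle $C_f$ of $G''$, since each tree is visited at most once. Mark the edges of all the cycles $C_f$, and let $Y$ be the set of marked queries.
\item For $e\in F$, let $D(e)$ be the set of vertices below $e$ in its tree. The \emph{label} of $e$ is the set of vertices of $D(e)$ that are endpoints of edges of $S$. Forest edges with the same label form a \emph{class}, and each edge of $S$ is a class by itself. In every class that contains unmarked queries, add one of them to $R$, and let $\rho$ map all of them to it.
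\end{enumerate}
Every edge of $G''$ outside $F\cup S$ is marked, so $\rho$ is defined on all of $(Q\cap G'')\setminus Y$.

\begin{proof}[Proof of Lemma~\ref{lem:classes}]
Item (i) holds by construction. A path of $F$ between $u$ and $v$ has length at most $\delta_{G'}(u,A)+\delta_{G'}(v,A)$. Hence $\ell(C_f)$ is at most the sum of $\tau_{G'}(e,A)$ over the non-forest edges $e$ of $C_f$. There are at most $2h$ such edges, which proves (ii).

For (iii), let $C$ be any cycle of $G''$. Let $C'$ be the symmetric difference of $C$ and all the cycles $C_f$ with $f\in C\setminus(F\cup S)$. The only edge of $C_f$ outside $F\cup S$ is $f$, so $C'\subseteq F\cup S$. An unmarked edge is in no $C_f$, so it belongs to $C$ if and only if it belongs to $C'$.

Let $e\in F$. The set $C'$ has an even number of edges leaving $D(e)$, and $e$ is the only forest edge leaving $D(e)$. Therefore $e\in C'$ if and only if an odd number of edges of $C'\cap S$ have exactly one endpoint in the label of $e$. This condition depends only on the label. So two unmarked edges of one class are either both in $C$ or both outside it, which proves (iii).

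The labels form a laminar family on at most $2|S|$ vertices, so there are at most $4|S|$ distinct non-empty labels. The number of classes is thus at most $5|S|+1\le6|A|^{1+1/h}$, which proves (iv).

Step 2 marks $O(hm)$ edges and forest paths. A non-empty label is determined by the lowest common ancestor of its members, and one bottom-up pass over $F$ finds this vertex for all the labels. The time bound follows.
\end{proof}

\section{Algorithm \texorpdfstring{$\Centers$}{CentersOrCycles}}\label{sec:centers}

Fix $s\in\{0,\dots,k-1\}$, and let
\[
\sigma=2s+1,\qquad h_s=\left\lfloor\frac{2k+1}{s+1}\right\rfloor .
\]
Note that
\begin{equation}\label{eq:h}
2k+1-s\;\le\;(s+1)h_s\;\le\;2k+1 .
\end{equation}
Call a cycle $C$ of $G$ \emph{$s$-good} if $\ell(C)\le g$ and all its edges have level at most $s$. For such a cycle let
\[
W(C)\;=\;C\,\cup\!\bigcup_{f\in C,\ \ell(f)\le g/\sigma}\!P_f
\]
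be the cycle together with the spanner paths of its short edges. Each of these paths has length at most $\sigma\ell(f)\le g$.

Algorithm $\Centers_s$ receives a subgraph $G'$ of $G$ and a non-empty set of queries $Q\subseteq G'\setminus Y_0$. For every $s$-good cycle $C$ with $W(C)\subseteq G'$, it either answers the queries on $C$ or produces a center near $C$.

\begin{lemma}\label{lem:centers}
$\Centers_s(G',Q)$ returns sets $Y\subseteq Q$ and $B\subseteq V$ such that:
\begin{enumerate}[(i)]
\item every $e\in Y$ has $\SC_{G'}(e)\le12kg$;
\item $|B|\le|Q|/(12n^{1/k})$;
\item if $C$ is $s$-good and $W(C)\subseteq G'$, then $C\cap Q\subseteq Y$ or $\delta_{G'}(C,B)\le 5g/2$.
\end{enumerate}
It runs in $\Ot(m+n^{1+2/k}+n^{1/k}|Q|^{1+1/h_s})$ time.
\end{lemma}

Let $T$ be the set of endpoints of the edges of $Q$. We call them \emph{terminals}. Let $G^-=G'\setminus Q$. The algorithm joins pairs of terminals by \emph{links}. Each link stands for a walk of the same length in $G^-$.
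\begin{enumerate}
\item Compute a shortest paths forest $F$ of $T$ in $G^-$. Let $d(v)=\delta_{G^-}(v,T)$, and let $q(v)$ be the root of $v$. Let $H^-=F\cup(H\cap G^-)$.
\item Apply Lemma~\ref{lem:nearest} to $T$ in $H^-$. For each $v$ with $d(v)\le g/2$, let $N(v)$ consist of those of its $\Lambda$ nearest terminals $x$ that satisfy $\delta_{H^-}(x,v)\le3g/2$. For each $x\in N(v)$, create a link between $x$ and $q(v)$ of length $\delta_{H^-}(x,v)+d(v)$.
\item For each edge $e=(u,v)$ of $G^-$ with $d(u)+\ell(e)+d(v)\le g$, create a link of that length between $q(u)$ and $q(v)$.
\item Discard the links that are loops, and keep one shortest link for each pair of terminals. A terminal is \emph{crowded} if it has at least $\Lambda-1$ links. For each crowded terminal, form a set consisting of it and $\Lambda-1$ terminals linked to it. Let $B\subseteq T$ hit all these sets.
\item Let $X$ be the graph on $T$ whose edges are the edges of $Q$ and the links between terminals that are not crowded. Return $B$ and $Y=Q\cap\Sparse(X,3\sigma g,h_s)$.
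\end{enumerate}
Step 2 finds many terminals per vertex but looks only at a sparse graph. Step 3 looks at every edge but uses only one terminal per endpoint. It is Mehlhorn's construction~\cite{Meh88}, and it plays the role of the final pass over the edges in~\cite{KRSVZ23}.

\begin{proof}[Proof of Lemma~\ref{lem:centers}]
An edge $e\in Y$ lies on a cycle of $X$ of length at most $3\sigma h_sg$. Replace each link of this cycle by its walk. These walks avoid $Q$, so we get a closed walk of $G'$ that traverses $e$ exactly once. By \eqref{eq:h} and $s\le k-1$,
\[
3\sigma h_s\;\le\;3\cdot\frac{2s+1}{s+1}\,(2k+1)\;\le\;3\cdot\frac{2k-1}{k}\,(2k+1)\;<\;12k .
\]
This proves (i). Item (ii) follows from Lemma~\ref{lem:hit}, since $|T|\le2|Q|$.

For (iii) we may assume that $C\cap Q\ne\emptyset$. Removing the queries from $C$ leaves paths of $G^-$ whose ends are terminals. Some of them may be single vertices. If $v$ is on such a path of length $\lambda$, then $d(v)\le\lambda/2\le g/2$. In particular, $N(v)$ is defined for every vertex $v$ of $C$.

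Every link has length at most $2g$. So if $q(v)$ is crowded for some vertex $v$ of $C$, then $\delta_{G'}(v,B)\le g/2+2g$ and we are done. Assume from now on that no such $q(v)$ is crowded. All members of $N(v)\setminus\{q(v)\}$ are linked to $q(v)$, so $|N(v)|<\Lambda$. Consequently, for each vertex $v$ of $C$, the set $N(v)$ contains \emph{every} terminal within distance $3g/2$ of $v$ in $H^-$.

Let $P$ be one of the paths of $C\setminus Q$, with ends $x$ and $y$ and length $\lambda>0$. We claim that $X$ has a walk of links from $x$ to $y$ of length at most $3\sigma\lambda$. Cut $P$ into blocks, starting at $x$, by repeating the following. Cut off the longest prefix of length at most $\lambda/\sigma$, which may be empty, and call it a \emph{short block}. Then, if anything is left, cut off one edge and call it an \emph{edge block}. A short block and the edge block after it have total length more than $\lambda/\sigma$. So there are at most $\sigma-1$ edge blocks and at most $\sigma$ short blocks.

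Consider a block from $u$ to $v$, of length $\lambda'$.
\begin{itemize}
\item Suppose that it is an edge block. Then $d(u)$ is at most the length of $P$ before $u$, and $d(v)$ is at most the length of $P$ after $v$. So $d(u)+\lambda'+d(v)\le\lambda\le g$, and Step 3 creates a link between $q(u)$ and $q(v)$ of length at most $\lambda$.
\item Suppose that it is a short block, and let $f$ be one of its edges. Then $\ell(f)\le g/\sigma$, so $P_f\subseteq H\cap W(C)\subseteq H\cap G'$. Also $P_f$ avoids $Q$, since either $P_f=\{f\}$ and $f\notin Q$, or $P_f\subseteq Y_0$. Hence $P_f\subseteq H^-$. It follows that
\[
\delta_{H^-}(q(u),v)\;\le\; d(u)+\sigma\lambda'\;\le\;3\lambda/2\;\le\;3g/2 .
\]
So $q(u)\in N(v)$, and Step 2 creates a link between $q(u)$ and $q(v)$ of length at most $d(u)+\sigma\lambda'+d(v)\le\lambda+\sigma\lambda'$.
\end{itemize}
Neither $q(u)$ nor $q(v)$ is crowded. So either they are equal, or $X$ contains a link between them that is no longer than the one created. Since $q(x)=x$ and $q(y)=y$, these links form a walk from $x$ to $y$ of length at most $(2\sigma-1)\lambda+\sigma\lambda\le3\sigma\lambda$. This proves the claim.

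Replace every path of $C\setminus Q$ by its walk of links. We get a closed walk of $X$, of length at most $3\sigma g$, that traverses each edge of $C\cap Q$ exactly once. By Lemma~\ref{lem:sparse}, $C\cap Q\subseteq Y$. This proves (iii).

Step 2 takes $\Ot(\Lambda(|H|+n))=\Ot(n^{1+2/k})$ time. At most $m+\Lambda n$ links are created, so Steps 1, 3 and 4 take $\Ot(m+\Lambda n)$ time. The graph $X$ has at most $2|Q|$ vertices and $O(\Lambda|Q|)$ edges, so Step 5 takes $\Ot(\Lambda|Q|^{1+1/h_s})$ time.
\end{proof}

\section{All-nodes shortest cycles algorithm}

We now combine the two algorithms to obtain the main theorem.

\mainthm*

We first handle one threshold $g$, and then reduce the general problem to this case.

\subsection{One threshold}\label{sec:one}

Algorithm $\Threshold$ (Algorithm~\ref{alg:threshold}) initializes the graph and starts one search for each level $s$, around the centers $A_s$. The search (Algorithm~\ref{alg:search}) alternates between $\Classes$, which turns few centers into few queries, and $\Centers_s$, which turns few queries into fewer centers.

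\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\Threshold(G,g,k)$}\label{alg:threshold}
$\Init(G,k)$\;
$Z\gets Y_0$\;
\For{$s\gets0$ \KwTo $k-1$}{
  $Z\gets Z\cup\Search_s(G,\;E\setminus Y_0,\;A_s,\;(2s+2)g,\;h_s)$\;
}
\Return $Z$\;
\end{algorithm}

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\Search_s(G',Q,A,L,h)$}\label{alg:search}
$(G'',Y,R,\rho)\gets\Classes(G',Q,A,L,h)$\;
\lIf{$R=\emptyset$}{\Return $Y$}
$(Y',B)\gets\Centers_s(G'',R)$\;
$Y''\gets\Search_s(G'',R,B,7g,k)$\;
\Return $Y\cup\rho^{-1}(Y'\cup Y'')$\;
\end{algorithm}

As $R\subseteq Q$, no query ever belongs to $Y_0$, which is what $\Centers_s$ requires. The recursion is shallow. By Lemmas~\ref{lem:classes}(iv) and~\ref{lem:centers}(ii), if a call has the set of representatives $R$, then the number of representatives in the next call is at most
\begin{equation}\label{eq:half}
6|B|^{1+1/k}\;\le\;6|B|\,n^{1/k}\;\le\;|R|/2 .
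\end{equation}
So its depth is $O(\log m)$. The next two lemmas are proved by induction, starting from the deepest call. We first show that every returned edge is on a short cycle.

\begin{lemma}\label{lem:sound}
Every edge $e$ returned by $\Threshold(G,g,k)$ has $\SC_G(e)\le14kg$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:init} covers the edges of $Y_0$. We show that every edge $e$ returned by a call $\Search_s(G',Q,A,L,h)$ has $\SC_{G'}(e)\le14kg$.

In the first call of a search, \eqref{eq:h} gives $2hL=4(s+1)h_sg\le4(2k+1)g\le12kg$. In the other calls $2hL=14kg$. So Lemma~\ref{lem:classes}(ii) covers the edges of $Y$. If $\rho(e)\in Y'\cup Y''$, then by Lemma~\ref{lem:centers}(i) or by induction, $\rho(e)$ lies on a cycle \emph{of $G''$} of length at most $14kg$. By Lemma~\ref{lem:classes}(iii), this cycle contains $e$.
\end{proof}

Next we show that no cycle of length at most $g$ is missed.

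\begin{lemma}\label{lem:complete}
$\Threshold(G,g,k)$ returns every edge $e$ with $\SC_G(e)\le g$.
\end{lemma}
\begin{proof}
Let $C$ be a cycle with $\ell(C)\le g$, and let $s$ be the largest level of an edge of $C$. Then $C$ is $s$-good. We claim that a call $\Search_s(G',Q,A,L,h)$ returns all of $C\cap Q$ whenever
\begin{equation}\label{eq:inv}
W(C)\subseteq G'\qquad\text{and}\qquad 2\delta_{G'}(C,A)+2g\le L .
\end{equation}
Lemma~\ref{lem:init}(i) gives $\delta_G(C,A_s)\le sg$, so the first call satisfies \eqref{eq:inv}. Its queries are all the edges outside $Y_0$, so the claim implies the lemma.

Assume \eqref{eq:inv}. Every edge of $W(C)$ lies on a closed walk in $W(C)$, of length at most $2g$, that visits all the vertices of $C$. Indeed, we may take $C$ itself, or $C$ with one short edge $f$ replaced by $P_f$. Lemmas~\ref{lem:walk} and~\ref{lem:classes}(i) now give $W(C)\subseteq G''$.

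Let $e\in(C\cap Q)\setminus Y$. Since $C$ is a cycle of $G''$, Lemma~\ref{lem:classes}(iii) gives $\rho(e)\in C\cap R$. By Lemma~\ref{lem:centers}(iii), either $\rho(e)\in Y'$, or $\delta_{G''}(C,B)\le5g/2$. In the second case the recursive call, which has $L=7g$, satisfies \eqref{eq:inv}, and so $\rho(e)\in Y''$ by induction. In both cases $e$ is returned.
\end{proof}

\begin{lemma}\label{lem:time}
$\Threshold(G,g,k)$ runs in $\Ot(m+n^{1+2/k})$ time.
\end{lemma}
\begin{proof}
Fix $s$, and let $N=n^{(2k+1-s)/(2k)}$. By \eqref{eq:h}, $N^{1/h_s}\le n^{(s+1)/(2k)}$. Since $|A_s|\le n^{1-s/k}\le N$, the first call of the search has
\[
|R|\;\le\;6|A_s|^{1+1/h_s}\;\le\;6\,n^{1-s/k}\,n^{(s+1)/(2k)}\;=\;6N .
\]
By \eqref{eq:half}, the same bound holds in all later calls. Thus in every call
\[
|R|^{1+1/h_s}\;\le\;36\,N\,n^{(s+1)/(2k)}\;=\;36\,n^{1+1/k}.
\]
By Lemmas~\ref{lem:classes} and~\ref{lem:centers}, each call takes $\Ot(m+n^{1+2/k})$ time, apart from its recursive call. There are $O(k\log m)$ calls in total.
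\end{proof}

\subsection{All thresholds}

Now let $G$ be the input graph. Trying all thresholds in a geometric sequence would make the running time depend on the range of the lengths. The usual remedy is to contract very short edges (see, e.g.,~\cite{KS97}). It does not apply directly, because a very short edge may lie only on long cycles. We contract according to the following quantity instead:
\[
\mu(e)\;=\;\min_{C\ni e}\ \max_{f\in C}\ \ell(f),
\]
where $C$ ranges over the cycles through $e$. Bridges have $\mu(e)=\infty$. We give them the estimate $\infty$ and remove them. All other edges satisfy
\[
\ell(e)\;\le\;\mu(e)\;\le\;\SC(e)\;\le\; n\mu(e).
\]

Let $F^*$ be a minimum spanning forest. An edge $f\notin F^*$ is a longest edge of the cycle it closes in $F^*$, so $\mu(f)=\ell(f)$. For $e\in F^*$, the value $\mu(e)$ is the least length of an edge $f\notin F^*$ whose cycle in $F^*$ contains $e$, since every cycle through $e$ contains such an edge. Scanning the edges $f\notin F^*$ in sorted order, and contracting their forest paths with a union-find structure, computes all the values $\mu(e)$ in $\Ot(m+n)$ time (see also~\cite{Tar82}).

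Call $e$ \emph{active} for $g$ if $g/(4n)<\mu(e)\le g$. Let $G_g$ be obtained from $G$ by deleting the edges with $\mu(e)>g$, contracting the edges with $\mu(e)\le g/(4n)$, and then removing loops and isolated vertices. The edges of $G_g$ are active, so they have length at most $g$. An active edge is \emph{accepted at $g$} if it became a loop or is returned by $\Threshold(G_g,g,k)$.

\begin{lemma}\label{lem:accept}
If $e$ is accepted at $g$, then $\SC_G(e)\le(14k+\frac14)g$. If $\SC_G(e)\le g<\frac{21}{20}\SC_G(e)$, then $e$ is accepted at $g$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sound}, an accepted edge is a loop of length at most $g$, or lies on a cycle of $G_g$ of length at most $14kg$. Inserting a simple path of contracted edges at each vertex turns this loop or cycle into a cycle of $G$. Fewer than $n$ edges are inserted, each of length at most $g/(4n)$. This proves the first statement.

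For the second, $g/(4n)<\SC_G(e)/n\le\mu(e)\le g$, so $e$ is active. Every edge $f$ on a shortest cycle through $e$ has $\mu(f)\le g$, so none of them is deleted. Unless $e$ became a loop, this cycle becomes a closed walk of $G_g$ that has length at most $g$ and traverses $e$ exactly once. Apply Lemma~\ref{lem:complete}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first threshold is the smallest value of $\mu$. After a threshold $g$, let $g'=\frac{21}{20}g$. If some edge is active for $g'$, the next threshold is $g'$. Otherwise it is the smallest value of $\mu$ above $g'$, and we stop if there is none. For an edge $e$, let $\hat c(e)=(14k+\frac14)g$, where $g$ is the first threshold at which $e$ is accepted. For a vertex $v$, let $\hat c(v)=\min_{e\ni v}\hat c(e)$, with $\min\emptyset=\infty$.

Fix an edge $e$ that is not a bridge. The first threshold is at most $\SC(e)$. Suppose that a threshold $g$ is smaller than $\SC(e)$. Then $g'<\frac{21}{20}\SC(e)$ and $\mu(e)>g'/(4n)$. So either $e$ is active for $g'$, or $g'<\mu(e)\le \SC(e)$. In both cases there is a next threshold, and it is smaller than $\frac{21}{20}\SC(e)$. Hence some threshold lies in $[\SC(e),\frac{21}{20}\SC(e))$, and Lemma~\ref{lem:accept} gives
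\[
\SC(e)\;\le\;\hat c(e)\;\le\;\tfrac{21}{20}\bigl(14k+\tfrac14\bigr)\SC(e)\;\le\;15k\cdot\SC(e).
\]
The bound for vertices follows by taking minima.

It remains to bound the time. Every threshold has an active edge, and consecutive thresholds differ by a factor of at least $\frac{21}{20}$. So each edge is active for $O(\log n)$ thresholds. With the edges sorted by $\mu$ and the contracted components kept in a union-find structure, all the graphs $G_g$ are built in $\Ot(m+n)$ time. If $G_g$ has $m_g$ edges and $n_g$ vertices, then $\sum_g m_g=O(m\log n)$.

Every vertex of $G_g$ is incident on an edge of $G_g$ that belongs to $F^*$. Indeed, let $f\notin F^*$ be an edge of $G_g$. All the edges $e$ on its path in $F^*$ have $\mu(e)\le\ell(f)\le g$, so this path becomes a walk in $G_g$ between the two distinct endpoints of $f$. Hence $\sum_g n_g=O(n\log n)$. By Lemma~\ref{lem:time}, the total running time is
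\[
\sum_g\Ot\bigl(m_g+n_g\cdot n^{2/k}\bigr)\;=\;\Ot(m+n^{1+2/k}).\qedhere
\]
\end{proof}

\end{document}
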